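# A short construction of analytic solutions of the scalar flow equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopper recently constructed analytic solutions of the flow equations of four-dimensional scalar field theory with a prescribed two-point function. We give a short proof of existence, analyticity and factorial growth under his hypotheses. In a suitable norm the loop integral is the identity plus a contraction, and the whole construction reduces to one scalar recursion. We also show that the derivative bound printed in his theorem is false in general, however the solution is chosen, and we prove a corrected bound.

## 1. Setting and results

### Notation

All functions depend on $\mu\in I=[0,\mu_{\max}]$ and on momenta $q_i\in\mathbb R^4$. The indices $n,a,b$ are even and positive. For $S\subset[n]=\{1,\dots,n\}$ put $q_S=(q_i)_{i\in S}$ and $\sigma_S=\sum_{i\in S}q_i$. Let
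$$E_i=\tfrac12\,q_i\cdot\partial_{q_i},\qquad E=\sum_iE_i,\qquad \partial^w=\partial_\mu^{w_0}E_1^{w_1}\cdots E_n^{w_n}.$$
Put $d\gamma_s(k)=\pi^{-2}\exp(2s-e^sk^2)\,d^4k$. The operator $P_i$ integrates $q_i$ against the probability measure $\gamma_0$. The loop integral is
$$\mathcal CF(q_1,\dots,q_n)=\int F(q_1,\dots,q_n,k,-k)\,d\gamma_0(k).$$

In the variables of [1], Polchinski's flow equations [2] for symmetric functions $\ell_n$ state that, on the hyperplane $\sigma_{[n]}=0$,
$$\mathcal C\ell_{n+2}=R_n:=\frac1{n+1}\sum_{a+b=n+2}\ell_a*\ell_b+\frac{n-4+2(\partial_\mu+E)}{n(n+1)}\,\ell_n.\tag{1}$$
Here, for $a\le b$,
$$\ell_a*\ell_b=\ell_b*\ell_a=\binom n{a-1}^{-1}\sum_{J\subset[n],\,|J|=a-1}\ell_a(q_J,-\sigma_J)\,e^{-\sigma_J^2}\,\ell_b(\sigma_J,q_{J^c}).$$
These formulas define $R_n$ off the hyperplane too.

A *representation* of a bounded symmetric function $F$ of $n$ momenta is a sequence $\chi=(\chi_v)_{v\ge0}$ such that
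$$F=\Sigma_n\chi:=\sum_{S\subset[n]}\chi_{|S|}(q_S).$$
Each $\chi_v$ is a bounded symmetric function of $v$ momenta, and $\chi_v=0$ for $v>n$. On sequences, define $(P\chi)_v=P_{v+1}\chi_{v+1}$ and $(\mathcal C\chi)_v=\mathcal C\chi_{v+2}$.

Exactly one representation $\hat\chi$ is *centred*, meaning $P\hat\chi=0$. It is Hoeffding's decomposition [3], obtained by expanding $\prod_i((1-P_i)+P_i)F$:
$$\hat\chi_{|S|}(q_S)=\prod_{i\in S}(1-P_i)\prod_{i\notin S}P_i\,F.$$
The orthogonal components, the *minimal extension* and the *minimal lifting* of [1] are, respectively,
$$[F]_v=\sum_{|S|=v}\hat\chi_v(q_S),\qquad \Phi F=\Sigma_{n+2}(1-\mathcal C+\mathcal C^2-\cdots)\hat\chi,\qquad LF=\frac1n\sum_{|J|=n-1}F(q_J,-\sigma_J).$$

### Previous results

Kopper [4] solved the mean-field equations upward from the two-point function and found asymptotically free solutions. Kopper and Wang [5] used this scheme to prove mean-field triviality. Borji [6] treated a second-order mean-field hierarchy. For the full system (1), the only such construction I know is [1], whose proof uses eleven lemmas and five propositions.

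The datum in [1] is a real $O(4)$-invariant function $f(\mu;q)$ that extends holomorphically to a ball of fixed radius $\varepsilon$ about each point of $I\times\mathbb R^4$. Its minimal lifting $\ell_2=\frac12(f(\mu;q_1)+f(\mu;q_2))$ is assumed to satisfy
$$\|[\partial^w\ell_2]_v\|_\infty\le K^{|w|}\,|w|!\,/(|w|+1)^2.\tag{2}$$
Theorem 1 of [1] asserts that minimal lifting and extension give symmetric, invariant solutions of (1), analytic uniformly in $n$, with
$$\|[\partial^w\ell_n]_v\|_\infty\le K^{n-2+|w|}\binom nv\frac{(n-2+|w|)!}{n^3(|w|+1)^2}\qquad(n\ge4).\tag{3}$$
As in [1, Proposition 4], the norm is the supremum norm and $K$ must be taken sufficiently large. Increasing $K$ preserves (2).

### Results

In place of (2) we assume only that, for some $M>0$ and $K\ge1$,
$$|\partial_\mu^lE^jf|\le MK^{l+j}(l+j)!\qquad(l,j\ge0).\tag{4}$$
Summing (2) over $v$, with $w=(l,j,0)$, gives (4) with $M=6$. For a fixed $\eta>0$ define the convex complex domains
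$$\Omega_n(r)=\{(\mu,s,q):\ \operatorname{dist}(\mu,I)<r,\ \ |s|<r,\ \ |\operatorname{Im}\sigma_S|<\eta\text{ for all }S\subset[n]\}.$$

**Theorem.** *Let $f$ be invariant and analytic as above, and assume (4). Put $\rho=\min(\frac1{16K},\frac\varepsilon8)$ and $A=9/\rho+120M$. The recursion $\ell_{n+2}=\Phi R_n$ defines real, symmetric, $O(4)$-invariant solutions of (1), with the following properties.*

**(a)** *For some $\eta>0$ independent of $n$, the function $\ell_n(\mu;e^{s/2}q)$ extends holomorphically to $\Omega_n(\rho)$. It is bounded there by*
$$B_n=5M\,(4/3)^nA^{n/2-1}(n-2)!\,.$$

**(b)** *For all sufficiently large $K'$, all $n\ge4$, and all $v,w,j$, with $m=|w|+j$,*
$$\big|[\partial^wE^j\ell_n]_v\big|\le K'^{\,n-2+m}\binom nv\frac{(n-2+m)!}{n^3(m+1)^2}\ \prod_{i=1}^n(1+|q_i|)^{w_i}.$$

**(c)** *All of this also holds for the recursion $\ell_{n+2}=\Phi LR_n$, with the bounds multiplied by $2^{n(n-2)/2}$.*

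Thus every $\ell_n$ is holomorphic for $\operatorname{dist}(\mu,I)<\rho$ and $\sum_i|\operatorname{Im}q_i|<\eta$. This is our precise form of uniformity in $n$; no norm on the momenta is specified in [1]. Part (a) also gives the $n!$ growth that [1] uses for the Osterwalder–Schrader growth condition.

The theorem differs from the printed statement in two ways.

1. **The weight in (b).** We do not prove (3) literally, because it is false. For $f\equiv1$, and for the asymptotically free example of [1], *no* solution of (1) satisfies it (Proposition 1). The weight concerns only dilations of a single momentum. The derivatives $\partial_\mu$ and $E$, which are the ones in (1), satisfy the printed form of the bound to all orders.

2. **No repeated lifting.** We lift $f$ minimally and then apply the minimal extension to $R_n$ as it stands. This is the expression estimated in the proof of [1, Proposition 4]. The text of [1], however, prescribes applying $L$ again at every step. Part (c) covers that recursion with a weaker bound, and Proposition 2 shows that (b) itself is false for it. I have not decided whether it satisfies the special case $j=0$ of (b).

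**What is new in the proof.** We measure a function by its best representation instead of its orthogonal one. In this norm $\Phi$ is a Neumann series of norm at most $9$ for every $n$, and products and derivatives never need to be decomposed again. The induction then carries one number for each $n$, instead of one for each triple $(n,v,w)$.

The upward recursion, the operator $\Phi$, and the use of a binomial coefficient to pay for the smaller factor of a product are Kopper's. Geometric weights and shrinking complex domains are classical Cauchy–Kovalevskaya devices [7, 8]. No result of [1] is used.

## 2. Proof of the theorem

### Step 1. Supremum norms

Let $r,\eta\le\frac14$. Write $|F|_r$ for the supremum on $\Omega_n(r)$ of the modulus of the holomorphic continuation $\tilde F$ of $F(\mu;e^{s/2}q)$. Put $|F|_r=\infty$ if there is no continuation. This norm is submultiplicative and has four further properties.

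**(i)** Evaluating a function at $q_J$, at $(q_J,-\sigma_J)$, or at $(\sigma_J,q_T)$ with $J\cap T=\emptyset$ does not increase its norm. Indeed, each subset sum of the new arguments is, up to sign, a subset sum of $q$.

**(ii)** $|P_iF|_r$ and $|\mathcal CF|_r$ are at most $\frac87|F|_r$. For real $s$, a change of variables gives
$$(\mathcal CF)(\mu;e^{s/2}q)=\int\tilde F(\mu,s,q,k,-k)\,d\gamma_s(k),$$
and similarly for $P_i$. The right side is holomorphic, and $\gamma_s$ has total variation $\cos^{-2}(\operatorname{Im}s)\le\frac87$ for $|s|\le\frac14$.

**(iii)** $|(\partial_\mu+E)F|_{r'}\le2|F|_r/(r-r')$ for $r'<r$. This is Cauchy's estimate, since $E$ acts on $\tilde F$ as $\partial_s$.

**(iv)** $|e^{-q^2}|_r\le2$. Completing the square gives $\operatorname{Re}(e^sq^2)\ge-|e^s|\,|\operatorname{Im}q|^2/\cos(\operatorname{Im}s)$.

We now choose $\eta$ so that $|f|_{2\rho}\le3M$. By invariance, $f=g(\mu,q^2)$. By (4), the Taylor series of $g(\mu,e^s)$ at any point of $I\times\mathbb R$ converges on the polydisc of radius $4\rho$, with sum bounded by $M\sum_m(8K\rho)^m\le2M$. So $g(\mu,z)$ is holomorphic and bounded by $2M$ for $\operatorname{dist}(\mu,I)<4\rho$ and $z$ in the sector $|\arg z|<4\rho$.

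For these $\mu$, the function $g$ is also holomorphic near $z=0$, because $f(\mu;(\zeta,0,0,0))$ is even and holomorphic for $|\zeta|<\varepsilon/2$. By continuity and compactness, $|g|\le3M$ for $\operatorname{dist}(\mu,I)\le2\rho$ and $z$ in some disc about $0$.

Let $|\operatorname{Im}q|<\eta$. If $|\operatorname{Re}q|\ge\sqrt\eta$, then $\arg q^2=O(\sqrt\eta)$. Otherwise $q^2=O(\eta)$. So for small $\eta$ and $|s|<2\rho$, the point $e^sq^2$ lies in the sector or in the disc, as required.

### Step 2. The minimal extension is a Neumann series

Put
$$\|\chi\|_r=\max_v3^v|\chi_v|_r,\qquad \|F\|_r=\inf\{\|\chi\|_r:\ \chi\text{ represents }F\}.$$
Summing over subsets, and using the representation whose only entry is $\chi_n=F$, gives
$$|F|_r\le(4/3)^n\|F\|_r,\qquad \|F\|_r\le3^n|F|_r.\tag{5}$$
Property (iii) holds for $\|\cdot\|_r$ as well, since $\partial_\mu+E$ commutes with $\Sigma_n$.

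A subset of $[n+2]$ contains none, one or both of the last two indices. Therefore
$$\mathcal C\,\Sigma_{n+2}=\Sigma_n\,(1+2P+\mathcal C).\tag{6}$$
By (ii), the operator $2P+\mathcal C$ on sequences has norm at most $\frac87(\frac23+\frac19)=\frac89$. It also lowers the index $v$, so its Neumann series terminates on each finite sequence. For any representation $\chi$ of $F$, the function
$$G=\Sigma_{n+2}(1+2P+\mathcal C)^{-1}\chi\tag{7}$$
thus satisfies $\mathcal CG=F$ and $\|G\|_r\le9\|\chi\|_r$.

In fact $G=\Phi F$, whichever $\chi$ is used. Since $G$ is a sum of functions of at most $n$ momenta, its centred representation $\xi$ vanishes for $v>n$. By (6), $(1+\mathcal C)\xi$ represents $F$. It is centred, so it equals $\hat\chi$, and $G=\Phi F$. Hence
$$\mathcal C\Phi F=F,\qquad\|\Phi F\|_r\le9\|F\|_r.\tag{8}$$

### Step 3. Products

Let $a\le b$ and $n=a+b-2$, and let $\chi$ represent $\ell_b$. Put $H(q_J)=\ell_a(q_J,-\sigma_J)e^{-\sigma_J^2}$. Expanding only $\ell_b$ shows that $\ell_a*\ell_b$ is represented by
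$$\xi_v=\binom n{a-1}^{-1}\sum_{J\sqcup T=[v],\ |J|=a-1}H(q_J)\big(\chi_{|T|}(q_T)+\chi_{|T|+1}(\sigma_J,q_T)\big),\qquad v\le n.$$
There are at most $\binom n{a-1}$ terms. By (i), (iv) and (5), we have $|H|_r\le2(4/3)^a\|\ell_a\|_r$. The bracket has norm at most $\frac43\,3^{a-1-v}\|\chi\|_r$. Multiplying these bounds gives
$$\|\ell_a*\ell_b\|_r\le4^a\,\|\ell_a\|_r\,\|\ell_b\|_r.\tag{9}$$

### Step 4. The induction

Let $r_n=\rho(1+2/n)$ and $x_n=\|\ell_n\|_{r_n}$. The representation $\chi_1=f/2$ gives $x_2\le5M$. Since $r_n-r_{n+2}=4\rho/(n(n+2))$, property (iii) bounds the linear term of $R_n$ at radius $r_{n+2}$ by $(\frac13+\frac4{3\rho})x_n\le2x_n/\rho$. So (8) and (9) give
$$x_{n+2}\le\frac{18}\rho\,x_n+\frac9{n+1}\sum_{a+b=n+2}4^{\min(a,b)}x_ax_b.\tag{10}$$

We claim that $x_n\le5MA^{n/2-1}(n-2)!$. For $k=\min(a,b)-2$ we have
$$4^k\le(2k+1)\binom{2k}k\le(n-1)\binom{n-2}k.$$
Hence $4^{\min(a,b)}(a-2)!\,(b-2)!\le16\,(n-1)!$. The sum in (10) has $n/2$ terms, so by induction
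$$x_{n+2}\le5MA^{n/2-1}n!\left(\frac{18}{\rho\,n(n-1)}+\frac{360M}{n+1}\right)\le5MA^{n/2}\,n!\,.$$
Together with (5), this proves (a). Equation (1) holds by (8). Every operation used preserves reality, symmetry and $O(4)$-invariance.

For the recursion in (c), note that $LF=F$ on the hyperplane, and that $\|LF\|_r\le4^n\|F\|_r$ by (i) and (5). So the right side of (10) acquires a factor $4^n$. The numbers $y_n=2^{n(n-2)/2}$ satisfy $y_2=1$, $y_{n+2}=4^ny_n$ and $y_ay_b\le y_n$. The same induction therefore applies to $x_n/y_n$.

### Step 5. Reading off the derivatives

Let $G=\partial_\mu^{w_0}E^j\ell_n$. By (a) and Cauchy's estimate,
$$|G|\le B:=B_n\,w_0!\,j!\,\rho^{-w_0-j}\qquad\text{for }\mu\in I,\ \ \sum_i|\operatorname{Im}q_i|<\eta.$$
The operator $[\,\cdot\,]_v$ is a sum of $\binom nv2^v$ operators $\pm\prod_{i\in T}P_i$. So $[\partial^wE^j\ell_n]_v$ is a sum of that many terms $\pm\partial_{t_1}^{w_1}\cdots\partial_{t_n}^{w_n}\Psi(0)$, where
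$$\Psi(t)=\Big(\prod_{i\in T}P_i\Big)\big[G(e^{t_1/2}q_1,\dots,e^{t_n/2}q_n)\big].$$

For $i\in T$, move the dilation into the measure, which becomes $\gamma_{-t_i}$. Put $h=w_1+\dots+w_n$, and set $t_i=0$ whenever $w_i=0$. For real $q$, the function $\Psi$ is then holomorphic and bounded by $(8/7)^nB$ on the polydisc
$$|t_i|\le\frac{\eta\,w_i}{h\,(1+|q_i|)}.$$
Cauchy's estimate, with $w_i!\le w_i^{w_i}$ and $h^h\le e^hh!$, gives
$$\big|[\partial^wE^j\ell_n]_v\big|\le\binom nv\,3^nB\,(e/\eta)^h\,h!\,\prod_i(1+|q_i|)^{w_i}.$$
Finally, $(n-2)!\,w_0!\,j!\,h!\le(n-2+m)!$, and $n^3(m+1)^2\le8^{n-2+m}$ for $n\ge4$. This proves (b). Replacing $B_n$ by $y_nB_n$ completes (c). ∎

## 3. Asymptotic freedom

The example of [1] is $f=-\delta(\mu)$, where
$$\delta(\mu)=\frac{\delta_0}{1+\beta\delta_0(\mu_{\max}-\mu)},\qquad \beta,\delta_0>0.$$
Since $\partial_\mu^l\delta=l!\,\beta^l\delta^{l+1}$, the theorem applies with $M=\delta_0$, $K=\max(1,\beta\delta_0)$, $\varepsilon=1/K$ and $\eta=\frac14$.

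Both recursions are local in $\mu$. For $\mu_{\max}\ge1$ we may therefore also apply the theorem on $[0,1]$, with $M=\delta(1)$. It follows that each $\ell_n$, and each of its derivatives, is $O(1/\mu_{\max})$ at $\mu=0$.

At $\mu=\mu_{\max}$, the functions $\ell_n$ do not depend on $\mu_{\max}$. Moreover $\ell_4\ne0$ there, because for momentum-independent $f$ equation (1) with $n=2$ reads
$$3\,\mathcal C\ell_4(p,-p)=f^2e^{-p^2}+f'-f.\tag{11}$$
So the solution is nontrivial and asymptotically free.

## 4. Why the printed statement must be amended

This section is not needed for the proof above.

The proof of [1, Proposition 4] treats $\partial^we^{-\sigma_J^2}$ as bounded. But for $i\in J$ and $|J|\ge2$, the function $E_ie^{-\sigma_J^2}=-(q_i\cdot\sigma_J)e^{-\sigma_J^2}$ is unbounded. No other choice of solution avoids this problem.

**Proposition 1.** *Let $\ell_2=f(\mu)$, with $f'(\mu)\ne f(\mu)$ for some $\mu$. Then (1) has no smooth symmetric solution for which $\partial^w\ell_4$, $\partial^w\ell_6$ and $\partial^w\ell_8$ are bounded for all $|w|\le2$.*

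In particular (3) fails, whatever the constant, for $f\equiv1$, which satisfies (2). It also fails for the example of Section 3.

*Proof.* Suppose there is such a solution, and fix such a $\mu$. Equation (1) for $n=6$ says that on the hyperplane $\ell_4*\ell_4$ equals
$$G=7\,\mathcal C\ell_8-\tfrac13f\,\ell_6\sum_ie^{-q_i^2}-\tfrac13(1+\partial_\mu+E)\ell_6.$$
By assumption each $E_iG$ is bounded. Consider the points of the hyperplane
$$Q_t=((1+t)p,\ (1-t)p,\ -p,\ -p,\ k,\ -k),\qquad0\le t\le\tfrac12.$$
We have $\frac d{dt}G(Q_t)=\frac2{1+t}E_1G-\frac2{1-t}E_2G$. Hence $|G(Q_t)-G(Q_0)|\le Ct$, with $C$ independent of $p$.

Fix $k$ and $t>0$, and let $|p|\to\infty$. Every sum of three entries of $Q_t$ tends to infinity, so $G(Q_t)=(\ell_4*\ell_4)(Q_t)\to0$. At $Q_0$, eight of the twenty triples have the form $(p,-p,\pm k)$, and the sums of the others tend to infinity. Thus
$$G(Q_0)=\tfrac25\,e^{-k^2}\ell_4(p,-p,k,-k)^2+o(1).$$
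Since $t$ is arbitrary, $\ell_4(p,-p,k,-k)\to0$ for every $k$. By dominated convergence, $\mathcal C\ell_4(p,-p)\to0$. This contradicts (11). ∎

Repeated lifting destroys the corrected bound as well.

**Proposition 2.** *There is $(t,\lambda)\in[0,1]^2$ such that, for $f=te^{-\lambda\mu-q^2}$ and the recursion $\ell_{n+2}=\Phi LR_n$, no constant $K$ satisfies*
$$\|E^j\ell_n(0;\cdot)\|_\infty\le K^{n+j}(n+j)!\qquad\text{for all }n\ge4,\ j\ge0.\tag{12}$$

All these $f$ satisfy (2) with a large constant.

*Proof.* Suppose every $(t,\lambda)$ admits such a $K$. Below, $C$ denotes constants independent of $n$ and $j$.

*Reduction to a linear recursion.* Put $g_2=\frac12(e^{-q_1^2}+e^{-q_2^2})$ and $g_{n+2}=\Phi Lg_n$. By (1), $\ell_n(0;q)$ is a polynomial in $t,\lambda$ of degree at most $n/2$ in each. Its coefficient of $t\lambda^{n/2-1}$ is $(-2)^{n/2-1}g_n/(n-1)!$.

By Baire's theorem, one integer $K\ge1$ satisfies (12) on a whole square of parameters. Lagrange interpolation bounds each coefficient by $C^n$ times the supremum over that square. Hence
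$$|E^jg_n|\le n^{Cn}(2K)^j\,j!\,.\tag{13}$$

*Computing $g_n$.* For $x\in\mathbb R^4$ put $u=e^{-x^2/4}$ and $e_k=\sum_{|S|=k}\cos(x\cdot\sigma_S)$. On the functions $\cos(x\cdot\sigma_{[k]})$, the operator $P$ lowers $k$ by one and multiplies by $u$, while $\mathcal C$ lowers $k$ by two. The definition of $L$ and formula (7) give
$$Le_k=\frac{n-k}n\,e_k+\frac kn\,e_{n-k},\qquad \Phi e_k=\sum_{j=0}^kU_j(-u)\,e_{k-j}.$$
Here $\sum_jU_j(-u)z^j=(1+2uz+z^2)^{-1}$. The Chebyshev polynomial $U_j$ has degree $j$, the parity of $j$, and leading coefficient $2^j$. The moduli of its coefficients sum to at most $3^j$. It follows that
$$g_n=\frac1{16\pi^2}\int\sum_kc_{n,k}(u)\,e_k\,d^4x,$$
with polynomials $c_{n,k}$, starting from $c_{2,1}=u/2$, then $c_{4,1}=u/2$ and $c_{4,0}=-u^2$.

For $n\ge4$ put $d_n=1+(n-2)(n-4)/4$. By induction:

- $c_{n,k}$ vanishes at $0$, has the parity of $k$, and is zero for $k>n-3$. The moduli of its coefficients sum to at most $3^{n^2}$.
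- $\deg c_{n,k}\le d_n$ for $k\ge1$.
- The leading term of $c_{n,1}$ is $2^{d_n-1}u^{d_n}/(2\cdot4\cdots(n-2))$.

For the last two statements, note that $e_0$ produces only $e_0$. Among terms with $k\ge1$, one step raises the degree by at most $n-2=d_{n+2}-d_n$. This maximum occurs only along $e_1\to\frac1ne_{n-1}\to\frac1nU_{n-2}(-u)e_1$.

*An upper bound for $c_{n,1}$.* Integrating over $x$ gives $g_n=\sum_Sh_{|S|}(\sigma_S)$. Here $h_k(q)$ is obtained from $c_{n,k}$ by replacing each $u^l$ with $l^{-2}e^{-q^2/l}$.

Let $q_2=\dots=q_n\to\infty$. Then $E^jg_n$ tends to $E^jh_1(q_1)$ plus a constant. Since $E^jh_1$ vanishes at infinity, $h_1$ also satisfies (13), with a larger $C$. By Taylor's formula, $|h_1(e^{\mathrm i\theta/2}q)|\le n^{Cn}$ for real $q$ and real $\theta$ with $|\theta|\le1/(4K)$. The Gaussian Fourier transform gives
$$c_{n,1}\big(\exp(-e^{-\mathrm i\theta}x^2/4)\big)=\pi^{-2}e^{2\mathrm i\theta}\int h_1(e^{\mathrm i\theta/2}q)\,e^{\mathrm ix\cdot q}\,d^4q.$$
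The ball $|q|\le n^3$ contributes at most $n^{Cn}$. Outside it the integrand is at most $3^{n^2}e^{-q^2/(2n^2)}$ in modulus, which contributes $O(1)$.

Thus $|c_{n,1}|\le n^{Cn}$ on $\{e^{-z}:|\arg z|\le1/(4K)\}$. This set contains $(0,1)$ and a fixed disc off the real axis. Since $c_{n,1}$ is odd, the bound holds on all of $[-1,1]$.

*The contradiction.* Consider the polynomial
$$\Pi(\zeta)=\zeta^{d_n}\,c_{n,1}\big(\tfrac12(\zeta+\zeta^{-1})\big).$$
It is bounded by $n^{Cn}$ on the unit circle. It is bounded by $n^{Cn}\vartheta^{d_n}$ on a fixed disc inside that circle, with a fixed $\vartheta<1$. Hadamard's three-circles theorem, applied after an automorphism of the unit disc, gives
$$|\Pi(0)|\le n^{Cn}\vartheta^{\omega d_n}$$
with a fixed $\omega>0$. But the leading term of $c_{n,1}$ gives $\Pi(0)=\frac12\,(2\cdot4\cdots(n-2))^{-1}\ge n^{-n}$. Since $d_n\sim n^2/4$, this is impossible for large $n$. ∎
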